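\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Af}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sH}{{\mathsf H}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
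\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Higher Chern classes of reflexive sheaves on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero we construct Chern classes of all degrees, and all their products, for reflexive sheaves on arbitrary normal varieties. They obey the identities valid for vector bundles, they are local, and they restrict to very general hyperplane sections. In degree two they agree with the classes of Mumford and Langer. In particular, any number of Weil divisors can be intersected. We also prove that in degree three no such theory is compatible with all finite coverings.
\end{abstract}

\section*{Introduction}

Consider a normal projective variety $X$ of dimension $n$ over an algebraically closed field $k$. When $n=2$, Mumford's pairing assigns a rational number to any two Weil divisors on $X$. Enokizono \cite[Appendix]{En} and Langer \cite[Theorem 0.1]{La1} extended it to two Weil divisors and $n-2$ line bundles. Starting from Wahl's local Chern classes \cite{Wa}, Langer also constructed numbers $\int_Xc_2(\cE)L_1\dots L_{n-2}$ for a reflexive sheaf $\cE$. In \cite[Theorem 0.4 and Section 5]{La1} he did this in positive characteristic, and in characteristic zero for varieties with quotient singularities in codimension two. In \cite{La2} he removed these restrictions and proved the expected formulas for tensor products and symmetric powers.

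These theories stop in degree two, where everything can be computed on a surface. The appendix to \cite{La2} shows that in higher degrees the asymptotic Riemann--Roch formula, on which they rest, conflicts with the formula for the Chern classes of a dual. Even for divisors, the pullback of de Fernex and Hacon \cite{dFH} is not linear, and that of Schr\"oer \cite{Sc} requires special morphisms.

We show that in characteristic zero the theory nevertheless extends to all degrees, with no assumption on the singularities of the variety or of the sheaves. Let $C^*(X)$ be the commutative graded $\QQ$-algebra with generators $c_i(\cE)$ of degree $i\ge1$, indexed by the isomorphism classes of reflexive sheaves on $X$, and with the following relations:
\begin{itemize}
\item $c_i(\cE)=0$ for $i>\rk\cE$;
\item the Whitney formula for locally split short exact sequences;
\item the formulas given by the splitting principle for duals, reflexive tensor products and reflexive Schur powers (in particular, symmetric and exterior powers).
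\end{itemize}
We write $P(\cE_\bullet)$ for a homogeneous polynomial in the Chern classes of finitely many reflexive sheaves $\cE_i$.

\begin{Theorem}\label{main1}
Assume that $k$ has characteristic zero. One can attach to every normal projective variety $X/k$ of dimension $n$, compatibly with isomorphisms, a linear map $\int_X:C^n(X)\to\QQ$ with the following properties.
\begin{enumerate}
\item If $\pi:X'\to X$ is a finite surjective morphism from a normal variety and all $\pi^{[*]}\cE_i$ are locally free, then
$$\int_XP(\cE_\bullet)=\frac1{\deg\pi}\deg\big(P(\pi^{[*]}\cE_\bullet)\cap[X']\big).$$
In particular, vector bundles have their usual Chern numbers.
\item The numbers $\int_XP(\cE_\bullet)$ are invariant under extensions of algebraically closed fields.
\item If $n\ge2$, $L$ is very ample and $P$ has degree $n-1$, then for a very general $H\in|L|$
$$\int_XP(\cE_\bullet)\,c_1(L)=\int_HP(\cE_\bullet|_H).$$
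\item For Weil divisors $D_1,D_2$ and line bundles $L_j$, the numbers
$$\int_Xc_1(\cO_X(D_1))\,c_1(\cO_X(D_2))\prod_{j=1}^{n-2}c_1(L_j)\qquad\text{and}\qquad\int_Xc_2(\cE)\prod_{j=1}^{n-2}c_1(L_j)$$
are the numbers $D_1.D_2.L_1\dots L_{n-2}$ and $\int_Xc_2(\cE)L_1\dots L_{n-2}$ of \cite{La1,La2}.
\end{enumerate}
\end{Theorem}

Thus for every $i\le n$ there is a symmetric multilinear form $\int_Xc_i(\cE):(\Pic X)^{\times(n-i)}\to\QQ$ with the three properties listed for $i=2$ in \cite[Theorem 0.4]{La1}. Moreover, the formula $\ch(\cE\hat\otimes\cF)=\ch(\cE)\ch(\cF)$ holds in every degree. In rank one we get the following extension of \cite[Theorem 0.1]{La1}.

\begin{Corollary}
In characteristic zero there is a symmetric multilinear form $(D_1,\dots,D_n)\mapsto D_1\cdots D_n\in\QQ$ on the class group of $X$. It agrees with the form of Enokizono and Langer when $n-2$ of the divisors are Cartier. If $D_n$ is very ample, it can be computed on a very general member of $|D_n|$.
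\end{Corollary}

The classes of Mumford and Langer differ from the Chern classes on a resolution by local correction terms. The same is true in every degree. Below, $H_*$ denotes Borel--Moore homology with rational coefficients.

\begin{Theorem}\label{main2}
For every normal quasi-projective complex variety $X$ of dimension $n$ there are linear maps $C^m(X)\to H_{2n-2m}(X)$, $\alpha\mapsto\alpha\cap[X]$, which induce $\int_X$ when $X$ is projective and which have the following properties.
\begin{enumerate}
\item They take values in classes of algebraic cycles, send $1$ to $[X]$, and commute with the action of Chern classes of vector bundles and with smooth pullback.
\item Let $\iota:S\hookrightarrow X$ be a nowhere dense closed subset outside which the $\cE_i$ are locally free. Let $g:Z\to X$ be projective and birational, and let $\cV_i$ be vector bundles on $Z$ identified with $g^*\cE_i$ outside $g^{-1}(S)$. Then
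$$P(\cE_\bullet)\cap[X]=g_*\big(P(\cV_\bullet)\cap[Z]\big)+\iota_*\delta,$$
where the formation of $\delta\in H_{2n-2m}(S)$ commutes with smooth base change.
\end{enumerate}
\end{Theorem}

In degree two the classes are also compatible with all finite coverings \cite[Theorem 0.2]{La2}. One would like to add this to Theorem \ref{main1}, but that is impossible.

\begin{Theorem}\label{main3}
There is no trilinear intersection form for Weil divisors on normal projective complex threefolds which is local, in the sense of Definition \ref{local}, and satisfies $(\pi^*D)^3=\deg\pi\cdot D^3$ for all finite surjective morphisms $\pi$.
\end{Theorem}

We do not treat positive characteristic, and we do not claim uniqueness in degrees $\ge3$. Our classes depend on choices made once for all varieties: a resolution algorithm, a rule for polarizing its fibres, and a linear functional on sequences. On smooth varieties no choice is involved. There our classes differ in general from the usual Chern classes of coherent sheaves, as they must: a reflexive sheaf of rank two on $\PP^3$ can have nonzero usual $c_3$.

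The proof replaces reflexive sheaves by vector bundles in a way that commutes with tensor operations. First we extend a sheaf to a root stack over a resolution so that it is semistable of degree zero along the exceptional divisors. This step uses elementary modifications in the manner of Langton \cite{Lt}. Its closest predecessors are the optimal extensions of Chen and Sun \cite{CS} and Hada \cite{Ha}, and the minimal extensions on surfaces in \cite[Section 1]{La2}. Next we pull the sheaf back to a large family of curves, where it becomes locally free after a blow-up of the parameter space. The main point is that the resulting classes do not depend on the family.

Section 1 fixes the tools. The two steps above are carried out in Sections 2 and 3. Theorems \ref{main1} and \ref{main2} are proved in Section 4, and Theorem \ref{main3} in Section 5.

\subsection*{Notation}

All fields have characteristic zero, varieties are quasi-projective, and reflexive sheaves are coherent. We put $\cE\hat\otimes\cF=(\cE\otimes\cF)^{**}$ and $\pi^{[*]}\cE=(\pi^*\cE)^{**}$. The degree of $P$ is denoted by $m$.

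\section{Preliminaries}

\subsection{Localized classes}

For a closed subset $S$ of a complex variety $X$ of dimension $n$, put $\sH^m_S(X)=H_{2n-2m}(S)$ and $\sH^m(X)=\sH^m_X(X)$. These spaces are finite dimensional, and they do not change when we remove a closed subset of codimension $>m$. If $X$ is smooth, then $\sH^m_S(X)=H^{2m}(X,X\setminus S;\QQ)$. In subscripts we also write $S$ for its preimages.

Let $\cV_\bullet$ and $\cV'_\bullet$ be vector bundles on $X$ which are identified outside $S$. Then $P(\cV_\bullet)-P(\cV'_\bullet)$ has a natural lift
$$P(\cV_\bullet,\cV'_\bullet)\in H^{2m}(X,X\setminus S;\QQ),$$
obtained by gluing the bundles over the double mapping cylinder of $X\setminus S\to X$. Suppose that $X$ is smooth and that the bundles carry Hermitian metrics. Then this class is represented by a pair $(\omega,\eta)$, where $\omega$ is the difference of the Chern forms and $\eta$ is the Chern--Simons form on $X\setminus S$.

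A triple $(S,g,\cV_\bullet)$ as in Theorem \ref{main2}(2) will be called a \emph{reference} for $\cE_\bullet$. References exist, since after a blow-up the pullbacks of the $\cE_i$ are locally free modulo torsion. We pull a reference back along a dominant morphism by taking the main component of the base change of $Z$.

\subsection{Resolutions and root stacks}\label{roots}

We use the resolution of \cite[Theorems 1.1 and 6.1]{BMT}. To a normal variety $X$ it assigns a sequence of blow-ups with centres over the singular locus. Its composite $f:Y\to X$ has smooth source, and the exceptional divisor $E$ has simple normal crossings. Up to empty blow-ups, the sequence commutes with regular morphisms of varieties, possibly over different fields. These include smooth morphisms, field extensions and inclusions of generic fibres.

Let $T_1,T_2,\dots$ be the pullbacks to $Y$ of the exceptional divisors of the successive blow-ups. For a point $\xi\in X$, let $(a_j)$ be the lexicographically least sequence of positive integers such that
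$$A_\xi=-\sum a_jT_j$$
is ample on $f^{-1}(\xi)$. This polarization of the fibres also commutes with regular morphisms.

The \emph{centre} of a component $F$ of $E$ is the image $\xi$ of its generic point. Put $c=\dim\cO_{X,\xi}\ge2$. Over $\Spec\cO_{X,\xi}$ the number
$$\langle D,F\rangle=D.F.A_\xi^{c-2}$$
is defined for every $\QQ$-divisor $D$. This pairing is negative definite on the span of the components with centre $\xi$. Indeed, $c-2$ general members of a multiple of $A_\xi$ cut out a surface on which these components give contracted curves.

For any smooth variety $Y$ with a simple normal crossing divisor $E$, let $\cY_N$ be the stack obtained by taking the $N$-th root of each component of $E$. It is a smooth Deligne--Mumford stack. Its rational Chow groups and its groups $\sH^m_S$ are those of $Y$, and the maps $\cY_{NM}\to\cY_N$ are flat and birational.

We have $\cY_N=[\tilde Y/\mathbb G_m^l]$ for a smooth variety $\tilde Y$. As in \cite{EG}, form the variety $(\tilde Y\times(\Af^{m+1}\setminus0)^l)/\mathbb G_m^l$. Over it choose a torsor $W$ under a vector bundle with affine total space \cite[Lemme 1.5]{Jo}. The smooth morphism $W\to\cY_N$ induces isomorphisms on $\sH^m_S$ and on rational Chow groups of codimension $m$, and so does its base change to any smooth stack. We call $W$ an \emph{affine approximation} of $\cY_N$.

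\section{Balanced extensions of reflexive sheaves}

In this section $X$ is a normal variety, and $f:Y\to X$ and $\cY_N$ are as above. An \emph{extension} of a reflexive sheaf $\cE$ on $X$ is a reflexive sheaf $\cF$ on some $\cY_N$ which is identified with $\cE$ over $Y\setminus E$. Equivalently, it is a choice of lattices at the generic points of the exceptional divisors of $\cY_N$. We identify $\cF$ with its pullbacks to the stacks $\cY_{NM}$.

For a component $F$ of $E$ with centre $\xi$, let $\cD_F$ be the fibre over $\xi$ of the reduced preimage of $F$ in $\cY_N$.

\begin{Definition}
An extension $\cF$ is \emph{balanced along $F$} if $\cF|_{\cD_F}$ is slope $A_\xi$-semistable of degree zero. It is \emph{balanced} if this holds for every $F$.
\end{Definition}

Semistability on $\cD_F$ can be tested on a finite covering by a normal projective variety, because the Harder--Narasimhan filtration descends. It is preserved by field extensions and by tensor products (see \cite[Corollary 1.3.8, Theorem 3.1.4 and Lemma 3.2.2]{HL}). In particular, the definition does not depend on $N$.

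A reflexive sheaf on $\cY_N$ is locally free in codimension two. So in codimension one on $\cD_F$, reflexive tensor operations commute with restriction. Hence duals, reflexive tensor products, direct sums and direct summands of balanced extensions are balanced.

\begin{Theorem}\label{balanced}
Every reflexive sheaf $\cE$ on $X$ has a unique balanced extension $\cE^b$. The assignment $\cE\mapsto\cE^b$ is an additive functor. It preserves locally split exact sequences, and it commutes with duals, reflexive tensor products, reflexive Schur powers and regular base change. Over the locally free locus of $\cE$, the sheaf $\cE^b$ is the pullback of $\cE$.
\end{Theorem}

\subsection{Extension of sections}

\begin{Lemma}\label{sections}
If $\cF$ is a balanced extension of $\cE$, then every section of $\cE$ extends to a section of $\cF$.
\end{Lemma}

\begin{proof}
Regard a nonzero section as a rational section of $\cF$, and let $D=D^+-D^-$ be its divisor. The induced map $\cO(D)\to\cF$ does not vanish along any divisor. So semistability gives $\langle D,F\rangle\le0$ for every component $F$ of $E$.

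The divisor $D^-$ is exceptional. If it is nonzero, localize at a generic point $\xi$ of its image in $X$. All the remaining components of $D^-$ then have centre $\xi$, and
$$0\ge\langle D,D^-\rangle=\langle D^+,D^-\rangle-\langle D^-,D^-\rangle>0.$$
This is a contradiction.
\end{proof}

\subsection{Existence}

\begin{Proposition}\label{existence}
Let $\cF^0$ be an extension of $\cE$, and let $F_1,\dots,F_l$ be the components of $E$ with a given centre $\xi$. Then there is an extension which agrees with $\cF^0$ outside $\bigcup F_j$ and is balanced along every $F_j$.
\end{Proposition}

\begin{proof}
Only the lattices at the generic points of the $F_j$ have to be chosen, so the question depends only on $\cO_{X,\xi}$. This ring is the local ring of a closed point on a variety of dimension $c$ over a larger field. We compactify, and we extend $\cF^0$ and $A=A_\xi$ arbitrarily. So we may assume that $Y$ is smooth and projective of dimension $c$, that $E$ has simple normal crossings, and that $A$ is ample on each $F_j$.

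Consider all reflexive sheaves $\cF$ on the stacks $\cY_N$ which agree with $\cF^0$ outside $\bigcup F_j$. We will maximize
$$q(\cF)=\int\ch_2(\cF)A^{c-2}.$$
Put $r=\rk\cE$.

\emph{Step 1: $q$ is bounded above.} Fix a complete flag in the generic fibre of $\cE$. It induces a filtration of $\cF$ with torsion free quotients of rank one. Their first Chern classes are $M_\nu+D_\nu$, where $M_\nu$ does not depend on $\cF$ and $D_\nu$ is a $\QQ$-combination of the $F_j$. Thus
$$\ch_2(\cF)=\frac12\sum_\nu(M_\nu+D_\nu)^2-R$$
for an effective cycle $R$ of codimension two. The part of $R$ not contained in $\bigcup F_j$ does not depend on $\cF$, and the rest has nonnegative $A$-degree. So the bound follows from negative definiteness.

\emph{Step 2: $q$ is piecewise quadratic.} Let $\cY'$ be a fixed root stack along the other components of $E$, over which $\cF^0$ is defined outside $\bigcup F_j$. Every $\cF$ is obtained from the following data:
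\begin{itemize}
\item a reflexive sheaf $\cF'$ on $\cY'$ which agrees with $\cF^0$ outside $\bigcup F_j$;
\item a complete flag of saturated subsheaves in the restriction of $\cF'$ to each $F_j$;
\item a rational point $a$ of the polytope $K=\{1\ge a_{j1}\ge\dots\ge a_{jr}\ge0,\ j=1,\dots,l\}$.
\end{itemize}
Namely, at the generic point of $F_j=\{x=0\}$ choose a basis $(e_\nu)$ of $\cF'$ adapted to the flag. Then $\cF$ has the basis $(x^{-a_{j\nu}}e_\nu)$. Conversely, all such data define a sheaf $\cF$.

Let $d_{j\nu}$ be the $A$-degree of the $\nu$-th quotient of the flag on $F_j$. At the generic point of a component $\Pi$ of $F_i\cap F_j$ there is a basis adapted to both flags, up to a permutation $\sigma_\Pi$. We have
\begin{equation}\label{quadratic}
q(\cF)=q(\cF')+\sum_{j,\nu}a_{j\nu}d_{j\nu}+Q(a),
\end{equation}
where
$$Q(a)=\frac12\sum_{j,\nu}a_{j\nu}^2\langle F_j,F_j\rangle+\sum_{i<j}\ \sum_{\Pi\subset F_i\cap F_j}\ \sum_\nu a_{i\sigma_\Pi(\nu)}a_{j\nu}\,(\Pi.A^{c-2}).$$
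This is the usual formula for the parabolic $\ch_2$ (cf.\ \cite[Chapter 3]{Mo}).

To verify it, start from $a=0$ and raise one weight $a_{j\nu}$ at a time by $1/N$. The quotient of two consecutive sheaves has rank one on the divisor $F_j/N$. The adapted bases identify it, in codimension one, with a twist of the $\nu$-th quotient of the flag. The twist is by $(a_{j\nu}+1/N)F_j$ and by the components $\Pi\subset F_j$, each taken with the matching weight on the other divisor through $\Pi$. By Grothendieck--Riemann--Roch, its $\ch_2$ is the direct image of its first Chern class minus $F_j/2N$. This gives exactly the increment of the right hand side of (\ref{quadratic}).

\emph{Step 3: the maximum is attained.} Only finitely many forms $Q$ occur, so we fix one. Consider the affine functions $q(\cF')+\sum a_{j\nu}d_{j\nu}$ on $K$ which occur with it. Their values at the vertices of $K$ are bounded above by Step 1. These values have bounded denominators, because they are computed on the fixed stack $\cY'$. By Dickson's lemma, there are finitely many of these functions such that each of the others is dominated by one of them at all vertices, and hence on $K$.

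So it remains to see that a rational quadratic polynomial attains its maximum on $K$ at a rational point. A maximum point lies in the relative interior of a face, and it is critical on the affine span of that face. These critical points form a rational affine subspace on which the polynomial is constant. Hence there is a rational maximum point nearby.

\emph{Step 4: a maximizer is balanced.} Let $\cF$ on $\cY_N$ be a maximizer, and let $\cQ$ be a torsion free quotient of $\cF|_{\cD_{F_j}}$. Pull $\cQ$ back to the reduced divisor over $F_j$ in $\cY_{NM}$. There the kernel $\cF^-$ of $\cF\to\cQ$ is reflexive, and
$$q(\cF^-)-q(\cF)=-\frac1M\deg\cQ+O(M^{-2}).$$
Hence $\deg\cQ\ge0$. Similarly,
$$q\big(\cF(F_j/NM)\big)-q(\cF)=\frac1M\deg\cF|_{\cD_{F_j}}+O(M^{-2}),$$
so $\deg\cF|_{\cD_{F_j}}\le0$. Thus $\cF|_{\cD_{F_j}}$ is semistable of degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
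Apply Proposition \ref{existence} to the centres in order of increasing codimension. A divisor with centre $\xi$ does not meet the fibres over the centres treated earlier, so we obtain a balanced extension.

Let $X'\to X$ be regular. Each stack $\cD_{F'}$ for $X'$ is a component of a field extension of some $\cD_F$, with the same polarization. So regular base change preserves balanced extensions.

Apply Lemma \ref{sections} to $\cE_1^*\hat\otimes\cE_2$ over open subsets of $X$. It shows that local morphisms $\cE_1\to\cE_2$ extend, necessarily uniquely, to any balanced extensions. This gives uniqueness, functoriality and the statement on locally split sequences. The other assertions follow from uniqueness: Schur powers are direct summands of tensor powers, and the pullback of a vector bundle is balanced.
\end{proof}

\section{Chern classes of reflexive sheaves on smooth varieties}

In this section $k=\CC$. Until Subsection \ref{stacks} we fix a smooth affine variety $W$, reflexive sheaves $\cE_\bullet$ on $W$ and a reference $(S,g,\cV_\bullet)$. We put $\cE=\bigoplus\cE_i$ and $r=\rk\cE$, and we let $\Sigma$ be the locus where $\cE$ is not locally free.

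\subsection{Families of curves}

\begin{Definition}
A \emph{family of curves} in $W$ consists of a smooth variety $B$, an \'etale morphism $C\to B\times\Af^1$ which is an isomorphism over $B\times0$, and a morphism $\gamma:C\to W$. For $d\ge1$, it is \emph{$d$-versal} if the induced map from $B$ to the space $J_dW$ of $d$-jets is smooth.
\end{Definition}

We write $s$ for the coordinate on $\Af^1$ and $\gamma_b$ for the curve over $b\in B$. We identify $B$ with $\{s=0\}\subset C$ and put $\ev=\gamma|_B$. We are free to replace $C$ by an \'etale neighbourhood of $B$. For a versal family $\ev$ is smooth, so we may assume that $\gamma$ is smooth.

To construct such families, embed $W$ in $\Af^M$ and choose a complement $R$ of $T_W$ in $\cO_W^M$. The addition map $R\to\Af^M$ is \'etale near the zero section. So a family $\bar\gamma$ in $\Af^M$ with $\bar\gamma(B)\subset W$ lifts to $R$, and projection gives a family $\rho(\bar\gamma)$ in $W$. If $\bar\gamma$ already lies in $W$, then $\rho(\bar\gamma)=\bar\gamma$. The \emph{standard family} of degree $d$ is
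$$\rho(w+v_1s+\dots+v_ds^d),\qquad(w,v_1,\dots,v_d)\in B=T_W^{\oplus d}.$$
For this family $B\to J_dW$ is an isomorphism.

Call a nonzero $h\in\cO(W)$ a \emph{denominator} if there is an embedding $\cE\subset\cO_W^r$ with $h\cO_W^r\subset\cE$. The ideal $I$ generated by the denominators has zero set $\Sigma$. Indeed, for $w\notin\Sigma$ we can embed $\cE$ by $r$ sections of $\cE^*$ which form a basis at $w$.

For a $d$-versal family, let $B^\circ\subset B$ be the open set of those $b$ for which some denominator vanishes along $\gamma_b$ to order at most $d$ at $s=0$. Its complement is the preimage of the $d$-th jet scheme of $V(I)$. By \cite[Corollary 0.2]{Mu}, that scheme has codimension at least $(d+1)\operatorname{lct}(I)$ in $J_dW$, where $\operatorname{lct}(I)>0$ is the log canonical threshold. Hence
\begin{equation}\label{codim}
\operatorname{codim}(B\setminus B^\circ)>m\quad\text{for all sufficiently large }d.
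\end{equation}

We restrict $C$ to $B^\circ$ and put $\Gamma=\gamma^{-1}(\Sigma)$. After shrinking $C$, the map $\Gamma\to B^\circ$ is quasi-finite. Its generic fibre is empty, since $\Gamma$ has codimension at least two in $C$.

\begin{Lemma}\label{flattening}
There is a projective birational morphism $u:B'\to B^\circ$, with $B'$ smooth, such that the pullbacks of the bundles $\gamma^*\cE_i|_{C\setminus\Gamma}$ extend to vector bundles $\tilde\cE_i$ on $C'=C\times_BB'$.
\end{Lemma}

\begin{proof}
For any $u$, the preimage $\Gamma'\subset C'$ of $\Gamma$ has codimension at least two. So extensions are unique and morphisms between them extend. It therefore suffices to treat $\cE$, locally near a point of $\Gamma$.

There we can choose a denominator $h$ such that $h\circ\gamma$ has finitely many zeros on each fibre. The sheaf $\cQ=\cO_C^r/\gamma^*\cE$ is then flat over $B$ outside $\Gamma$. By \cite[Th\'eor\`eme 5.2.2]{RG}, its strict transform $\cQ'$ under a suitable blow-up of $B^\circ$ is flat everywhere. The kernel of $\cO^r\to\cQ'$ is flat over the base and torsion free on the fibres, which are smooth curves. So it is locally free. Finally, we dominate finitely many such blow-ups by a smooth variety.
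\end{proof}

Put $\cE_{i,\gamma}=\tilde\cE_i|_{s=0}$. By uniqueness of extensions, passing from $\cE_i$ to the vector bundle $\cE_{i,\gamma}$ commutes with tensor operations and preserves locally split exact sequences. We may assume that $\ev\circ u$ lifts to $Z$. Then $\cE_{i,\gamma}$ and the pullback of $\cV_i$ are identified outside the preimage of $S$, and we set
$$\theta(\gamma)=u_*P(\cE_{\bullet,\gamma})\in\sH^m(B^\circ),\qquad\delta(\gamma)=u_*P(\cE_{\bullet,\gamma},\cV_\bullet)\in\sH^m_S(B^\circ).$$
These classes do not depend on $u$, and they commute with smooth base change in $B$.

\subsection{Specialization}

The next lemma is the heart of the construction. Its proof controls a curve by its class modulo a Weierstrass polynomial, a device borrowed from Drinfeld \cite{Dr}.

\begin{Lemma}\label{specialization}
Let $\gamma$ be a $d$-versal family with $B=B^\circ$, and let $t:W\to\Af^e$ be smooth, where $e\ge0$. Then a general fibre $W_0=t^{-1}(t_0)$ has the following property. If $B_0\subset B$ is a smooth closed subvariety such that $\gamma|_{B_0}$ is a $d$-versal family in $W_0$, then
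$$\theta(\gamma)|_{B_0}=\theta(\gamma|_{B_0})\qquad\text{and}\qquad\delta(\gamma)|_{B_0}=\delta(\gamma|_{B_0}).$$
Here the sheaves and the reference are restricted to $W_0$.
\end{Lemma}

\begin{proof}
Let $\tau:C'\to\Af^e$ be induced by $t\circ\gamma$. Let $B''\subset B'$ be the preimage of the locus in $W$ over which $g$ is not an isomorphism. We choose $t_0$ so that:
\begin{itemize}
\item the sheaves $\cE_i|_{W_0}$ are reflexive and the reference restricts to a reference;
\item $t_0$ is a regular value of $\tau|_{B'}$;
\item $\tau^{-1}(t_0)$ meets $\Gamma'$ and $B''$ in dimension at most $\dim B'-e-1$.
\end{itemize}
The last condition holds for general $t_0$ because $\Gamma'$ and $B''$ have dimension less than $\dim B'$.

\emph{Step 1: local models.} Fix $b\in B$ and an embedding $h\cO^r\subset\cE\subset\cO^r$ such that $\mu=\operatorname{ord}_{s=0}h(\gamma_b)\le d$. Choose a small closed disc $\Delta$ around $0$, and then a small analytic neighbourhood $U$ of $b$. We can regard $U\times\Delta$ as a subset of $C$.

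We only consider holomorphic discs $\beta:\Delta\to W$ for which $h(\beta)$ has exactly $\mu$ zeros, all in the interior. These include the discs $\gamma_a$ for $a\in U$. Let $p_\beta$ be the monic polynomial with these zeros. Division by $p_\beta$ identifies $\cO_\Delta/p_\beta$ with the space $\CC[s]_{<\mu}$ of polynomials of degree less than $\mu$. Let $\Gr$ be the union of the Grassmannians of $(\CC[s]_{<\mu})^r$.

Call $\beta$ \emph{good} if it avoids $\Sigma$ and $g$ is an isomorphism near $\beta(0)$. For a good disc put
$$\Phi(\beta)=\big(\beta^*\cE/p_\beta\cO^r_\Delta,\ g^{-1}(\beta(0))\big)\in\Gr\times Z.$$
We claim that
\begin{equation}\label{determinacy}
\text{if $\beta$ is good and $\beta'\equiv\beta\bmod sp_\beta$, then $\beta'$ is good and $\Phi(\beta')=\Phi(\beta)$.}
\end{equation}
Indeed, $p_\beta$ divides $h(\beta')$, so $p_{\beta'}=p_\beta$. The two discs agree at $0$ and at the zeros of $p_\beta$, and $\Sigma\subset\{h=0\}$. So $\beta'$ is good. Finally, the first component of $\Phi(\beta)$ is the image, modulo $p_\beta$, of the pullback of a fixed matrix whose columns generate $\cE$.

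We will use the following observation. Let $p$ be a holomorphic family of monic polynomials of degree $\mu$, with roots inside $\Delta$, over a reduced space $T$. Then the locally free sheaves $\cN$ on $T\times\Delta$ with $p\cO^r\subset\cN\subset\cO^r$ correspond to the holomorphic maps $T\to\Gr$ whose values are $\cO_\Delta$-submodules. The reason is that $\cN$ is locally free exactly when $\cO^r/\cN$ is flat over $T$.

Applied to $\tilde\cE=\bigoplus\tilde\cE_i$, this gives a proper holomorphic map
$$\phi:u^{-1}(U)\to U\times\Gr\times Z.$$
Let $U^\dagger$ be its image and let $U^\nu$ be the normalization of $U^\dagger$. If $\gamma_a$ is good, the only point of $U^\dagger$ over $a$ is $(a,\Phi(\gamma_a))$.

By the observation, $\tilde\cE$ descends to $U^\nu\times\Delta$. Since $u^{-1}(U)\to U^\nu$ is a proper modification of a normal space, morphisms between descended bundles descend too. In particular, the bundles $\cE_{i,\gamma}$ and $\cV_i$, and their identification outside $S$, descend to $U^\nu$.

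Now take two such local models with $\Delta_1\subset\Delta_2$. Over $U_1\cap U_2$, the inclusions of sheaves which define $\phi_1$ descend to $U_2^\nu\times\Delta_1$. Hence $U_2^\nu$ dominates $U_1^\nu$ over $U_1\cap U_2$.

\emph{Step 2: the local models have no excess components over $B_0$.} Let $b\in B_0$. We claim that, for small $\Delta$ and $U$, every point of $U^\dagger$ over $B_0$ is a limit of points $(a',\Phi(\gamma_{a'}))$ with $a'\in B_0$ and $\gamma_{a'}$ good.

Cover the compact set $u^{-1}(b)$ by finitely many charts of $B'$ with coordinates $(x,y)$, where $x=\tau|_{B'}$. After shrinking, these charts cover $u^{-1}(U)$, and $\partial\tau/\partial x$ is invertible on them for all $s\in\Delta$.

Choose also coordinates on $W_0$ near $\gamma_b(0)$. We may assume that for every $a\in B_0\cap U$ the map
\begin{equation}\label{submersion}
B_0\cap U\to(\CC[s]_{\le\mu})^{\dim W_0},\qquad a'\mapsto\gamma_{a'}\bmod sp_{\gamma_a},
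\end{equation}
is a submersion at $a$. Indeed, this is an open condition on $a$. For $a=b$ the modulus is $s^{\mu+1}$, so it follows from versality.

Let $z=(t_0,y_0)\in B'$ lie over $a\in B_0\cap U$. Then $\tau(z,s)=t_0$ for all $s$. So for $y$ near $y_0$ and $s\in\Delta$, the equation $\tau(x,y,s)=t_0$ has a holomorphic solution $x(y,s)$ with $x(y_0,s)=x(y,0)=t_0$. Put
$$\beta_y(s)=\gamma_{u(x(y,s),y)}(s).$$
These discs lie in $W_0$, and $\beta_{y_0}=\gamma_a$. The space of $y$ has dimension $\dim B'-e$. So by the last condition on $t_0$, the disc $\beta_y$ is good for a dense set of $y$.

Pull $\tilde\cE\subset\cO^r$ back along $(y,s)\mapsto(x(y,s),y,s)$ and apply the observation of Step 1. This shows that $(a,\Phi(\beta_y))$ tends to $\phi(z)$ as $y\to y_0$ through good discs.

By (\ref{submersion}) and the implicit function theorem, there are points $a(y)\in B_0$ with $a(y)\to a$ and $\gamma_{a(y)}\equiv\beta_y\bmod sp_{\beta_y}$. The claim now follows from (\ref{determinacy}). As a consequence,
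\begin{equation}\label{small}
\dim\big(U^\nu|_T\big)<\dim B_0\quad\text{for every proper closed subvariety }T\subset B_0.
\end{equation}

\emph{Step 3: comparison of the classes.} We treat $\delta$; the argument for $\theta$ is the same. The refined Gysin pullback of $[B']$ to $B_0$ is represented by a cycle $\sum n_G[G]$. Here the $G\subset u^{-1}(B_0)$ are subvarieties of dimension $\dim B_0$, and $\sum n_Gu_*[G]=[B_0]$. By \cite[Sections 6.2 and 19.2]{Fu},
\begin{equation}\label{gysin}
\delta(\gamma)|_{B_0}=\sum n_G\,u_*\big(P(\cE_{\bullet,\gamma},\cV_\bullet)\cap[G]\big).
\end{equation}

Suppose that $G$ dominates $B_0$. After shrinking $C$, the fibre of $\Gamma$ over the generic point of $B_0$ is empty. So over a smooth model of $G$ the bundles $\tilde\cE_i$ are the unique extensions used to define $\delta(\gamma|_{B_0})$. Thus $G$ contributes $n_G\deg(G/B_0)\,\delta(\gamma|_{B_0})$, and these contributions add up to $\delta(\gamma|_{B_0})$.

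It remains to show that the other $G$ contribute zero. Cover $B$ by sets $U_j$ as in Step 1, so that those which meet $B_0$ are as in Step 2. Choose smooth Hermitian metrics on $\cE_{i,\gamma}$ and $\cV_i$ over each $U_j^\nu$. Glue their pullbacks to $B'$ by a locally finite partition of unity \emph{on $B$}. Let $(\omega,\eta)$ be the resulting representative of $P(\cE_{\bullet,\gamma},\cV_\bullet)$.

Near a point of $B_0$ only finitely many indices $j$ contribute. By Step 1, the model $U_j^\nu$ with the largest disc dominates the others. So over a neighbourhood of that point, $\omega$ and $\eta$ are pulled back from this $U_j^\nu$. If $u(G)\ne B_0$, then by (\ref{small}) the image of $G$ in $U_j^\nu$ has dimension less than $\dim G$. Hence all forms $\omega\wedge u^*\psi$ and $\eta\wedge u^*\psi$ of top degree vanish on $G$. The currents $u_*(\omega\wedge[G])$ and $u_*(\eta\wedge[G])$ are therefore zero, and they represent the term of $G$ in (\ref{gysin}).
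\end{proof}

\subsection{Independence of the family}\label{stacks}

Now let $\cW$ be the root stack of a smooth variety along a simple normal crossing divisor. The divisor may be empty. We define $C^*(\cW)$ and references on $\cW$ as for varieties.

\begin{Theorem}\label{smooth}
To reflexive sheaves $\cE_\bullet$ on $\cW$ and a polynomial $P$ one can attach an algebraic class $\theta\in\sH^m(\cW)$, and to a reference a class $\delta\in\sH^m_S(\cW)$, so that the following hold.
\begin{enumerate}
\item $\theta$ is a linear function of $P(\cE_\bullet)\in C^m(\cW)$. It sends $1$ to $[\cW]$ and commutes with the action of Chern classes of vector bundles.
\item The image of $\delta$ in $\sH^m(\cW)$ is $\theta-g_*P(\cV_\bullet)$.
\item $\theta$ and $\delta$ commute with smooth pullback.
\item $\theta$ commutes with restriction to a very general member of a base point free linear system.
\end{enumerate}
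\end{Theorem}

\begin{proof}
First let $\cW=W$ be an affine variety, and let $d$ be as in (\ref{codim}). The base of a standard family $\gamma$ is a vector bundle over $W$. So there are unique classes $\theta$ and $\delta$ on $W$ with
\begin{equation}\label{defining}
\theta(\gamma)=\ev^*\theta,\qquad\delta(\gamma)=\ev^*\delta.
\end{equation}

We claim that (\ref{defining}) holds for every $d$-versal family $\gamma^1$. Let $B$ be its base, and let $\gamma^0$ be the pullback of the standard family along the smooth map $B\to J_dW$. Then (\ref{defining}) holds for $\gamma^0$, and the two families have the same $d$-jets. The formula
$$\rho\big((1-v)\gamma^0+v\gamma^1\big),\qquad v\in\Af^1,$$
defines a family over $B\times\Af^1$ whose $d$-jets do not depend on $v$. This family and its slices are therefore $d$-versal. The claim follows from homotopy invariance and from Lemma \ref{specialization} with $e=0$, applied to the slices $v=0$ and $v=1$.

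A $(d+1)$-versal family is $d$-versal, so $\theta$ and $\delta$ depend on no choices. If $\varphi:W'\to W$ is smooth and $\gamma$ is $d$-versal in $W'$, then $\varphi\circ\gamma$ is $d$-versal in $W$ and gives the same bundles. This proves (3). Assertion (2) is the projection formula. For (1), note that finitely many sheaves can be treated with the same family and the same $u$. The defining relations of $C^*(W)$ then hold for the vector bundles $\cE_{i,\gamma}$. Also, if $\cE_i$ is locally free, then $\cE_{i,\gamma}$ is its pullback.

For (4), the incidence variety over an affine chart of the linear system is affine and smooth over $W$. So by (3) and generic smoothness it suffices to treat a very general fibre $W_0$ of a smooth morphism $t:W\to\Af^e$. Choose the embedding of $W$ so that $t$ is given by coordinates, and choose $R\subset\ker dt$. Then the standard family restricts over $B_0=T_{W_0}^{\oplus d}$ to a standard family in $W_0$. A very general fibre satisfies Lemma \ref{specialization} for all $d$ at once. The estimate (\ref{codim}), applied to $I\cO_{W_0}$, shows that $B_0\setminus B^\circ$ has codimension $>m$ in $B_0$ for large $d$. This proves (4).

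In general, define $\theta$ and $\delta$ on an affine approximation $W\to\cW$. For any other smooth morphism $W'\to\cW$ from an affine variety, $W\times_\cW W'$ is affine and has the same groups $\sH^m_S$ as $W'$. So by (3) the classes on $\cW$ pull back to those on $W'$. All the assertions now follow from the affine case.
\end{proof}

\section{Chern classes on normal varieties}

Fix a $\QQ$-linear functional $\lambda$ on the space of rational sequences which takes the value $a$ on every sequence that is eventually equal to $a$. It also applies to sequences in finite dimensional $\QQ$-vector spaces, and it commutes with linear maps. We index sequences by $N=1!,2!,3!,\dots$

\subsection{Construction of the classes}

\begin{proof}[Proof of Theorem \ref{main2}]
For large $N$ the balanced extensions $\cE^b_i$ are defined on $\cY_N$. A reference for $\cE_\bullet$ pulls back to one for $\cE^b_\bullet$, by the last assertion of Theorem \ref{balanced}. Apply Theorem \ref{smooth} on $\cY_N$ and push forward to $X$. This gives classes $\theta_N\in\sH^m(X)$ and $\delta_N\in\sH^m_S(X)$. We set
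$$P(\cE_\bullet)\cap[X]=\lambda\big((\theta_N)_N\big),\qquad\delta=\lambda\big((\delta_N)_N\big).$$
Consider any one of the relations in $C^*(X)$, or any one of the identities asserted in the theorem. By Theorems \ref{balanced} and \ref{smooth}, it holds for $\theta_N$ and $\delta_N$ for all large $N$. Each of these conditions is linear, and so is the condition of being an algebraic class. Hence they are preserved by $\lambda$.
\end{proof}

\begin{Remark}
For Weil divisors neither Section 3 nor $\lambda$ is needed. The balanced extension of $\cO_X(D)$ corresponds to the unique $\QQ$-divisor $D^b$ on $Y$ with $f_*D^b=D$ and $\langle D^b,F\rangle=0$ for all components $F$ of $E$. The product of $D_1,\dots,D_m$ is $f_*(D_1^b\cdots D_m^b)$.
\end{Remark}

\subsection{Properties of Chern numbers}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $m=n$. For fixed $N$, the class $\theta_N$ comes from a zero-cycle which is constructed algebraically after finitely many choices: an affine approximation $W$, a standard family and a morphism $u$. Indeed, $B^\circ$, $W$ and $Y$ have the same rational Chow group in codimension $m$.

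This construction makes sense over any $k$ and commutes with field extension. Two sets of choices are defined over a countable algebraically closed subfield, which embeds in $\CC$. So the degree $I_N$ of the cycle does not depend on the choices. We put $\int_XP(\cE_\bullet)=\lambda((I_N)_N)$. By Theorem \ref{main2} and the same reduction to $\CC$, this is a linear map on $C^n(X)$. It satisfies (2) by construction.

\emph{Proof of (1).} We may assume that $\pi$ is Galois with group $G$, and that $|G|$ divides $N$. Let $\cY'$ be the normalization of $\cY_N$ in $k(X')$. Let $\cV$ be the pullback of $\pi^{[*]}\cE_i$ to $\cY'$, which is a $G$-equivariant vector bundle.

By Abhyankar's lemma, $\cY'\to\cY_N$ is \'etale at the generic points of the exceptional divisors. At the generic point of any other divisor, $\cV$ is pulled back from $X$. So the inertia group of each divisor acts trivially on the restriction of $\cV$ to that divisor.

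Over an \'etale chart of $\cY_N$, purity of the branch locus shows that the stabilizer of a point is generated by the inertia groups of the divisors through it. Hence all stabilizers act trivially on the fibres, and $\cV$ descends to a vector bundle on $\cY_N$. This bundle extends $\cE_i$ and becomes trivial on a finite covering of each $\cD_F$. So it is $\cE_i^b$. By Theorem \ref{smooth}(1), $I_N$ has the required value for all large $N$.

\emph{Proof of (3).} Let $X$, $L$ and $\cE_\bullet$ be defined over a countable algebraically closed field $k_0$. Let $H$ lie on no proper closed subset of $|L|$ defined over $k_0$. Then $H$ is a field extension of the generic member of $|L|$ over $k_0$. So by (2) we may assume that $k=\CC$ and that $H$ is very general.

The morphism $H\to X_{k_0}$ is regular. Therefore the resolution of $H$, its root stacks and the balanced extensions of the $\cE_i|_H$ are the restrictions of those for $X$. Now apply Theorem \ref{smooth}(4) for all large $N$, and then apply $\lambda$.

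\emph{Proof of (4).} The numbers of \cite{La1,La2} are multilinear in the $L_j$ and satisfy (2) and (3); see \cite[Section 2]{La1} and \cite[Theorem 0.2]{La2}. So we may assume that $n=2$. Then $D^b$ is Mumford's pullback of $D$, which settles the case of two divisors.

On the surface $\cY_N$ the sheaf $\cE^b$ is locally free. Choose a generically finite surjection $Z\to\cY_N$ from a smooth projective surface. Let $Z\xrightarrow{g}X'\xrightarrow{\pi}X$ be the Stein factorization. We may assume that the exceptional locus of $g$ has simple normal crossings. The pullback $\cV$ of $\cE^b$ to $Z$ is semistable of degree zero on every exceptional curve, and $(g_*\cV)^{**}=\pi^{[*]}\cE$. By \cite[Definition 4.1 and Proposition 4.2(4)]{La1}, Langer's second Chern number of $\cE$ is
$$\frac1{\deg\pi}\Big(\int_Zc_2(\cV)-\sum_xc_2(g_x,\cV)\Big),$$
where $c_2(g_x,\cV)$ is the local relative Chern class at $x\in X'$. We must show that these local terms vanish.

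We have $c_1(g_x,\cV)=0$. So $c_2(g_x,\cV)$ is a positive multiple of the relative discriminant $\Delta(g_x,\cV)$, which is nonnegative by \cite[Proposition 3.2]{La1}. Let $T$ be an exceptional $\QQ$-divisor over $x$ with $T.C>0$ for all exceptional curves $C$ over $x$. By \cite[Lemma 1.4]{La2}, if $\mu_{\max}(\cV|_C)-\mu_{\min}(\cV|_C)\le T.C$ for all such $C$, then $\Delta(g_x,\cV)\le-\varphi\,T^2$, where $\varphi$ depends only on the rank. Here all $\cV|_C$ are semistable, so we can let $T$ tend to zero. This gives $\Delta(g_x,\cV)=0$.
\end{proof}

\section{Finite coverings}

In this section threefolds are normal, projective and complex.

\begin{Definition}\label{local}
Suppose that the class group of every threefold carries a symmetric trilinear form with real values. Consider a divisor $D$ on $X$ which is Cartier outside a finite set $S$. Let $g:Z\to X$ be a projective morphism from a threefold which is an isomorphism over $X\setminus S$, and let $D_Z$ be a Cartier divisor with $g_*D_Z=D$. We call the forms \emph{local} if in this situation we always have
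$$D^3=D_Z^3+\sum_{x\in S}\delta_x,$$
where $\delta_x$ depends only on the isomorphism class of $(g,\cO_Z(D_Z))$ over a Zariski neighbourhood of $x$.
\end{Definition}

The forms of Theorem \ref{main1} are local by Theorem \ref{main2}(2).

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that there are local forms compatible with all finite coverings. Call $(X,D)$ \emph{admissible} if the following two conditions hold:
\begin{itemize}
\item the set $S$ of points where $D$ is not Cartier is finite;
\item there are small projective modifications $X^\pm\to X$, with $X^\pm$ normal, on which the strict transforms $D^\pm$ are Cartier and $\pm D^\pm$ is relatively ample.
\end{itemize}
These modifications are unique, and they are isomorphisms exactly over $X\setminus S$. By locality,
\begin{equation}\label{defect}
D^3-\tfrac12\big((D^+)^3+(D^-)^3\big)=\sum_{x\in S}\varepsilon_x,
\end{equation}
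where $\varepsilon_x$ depends only on the germ of $(X,\cO_X(D))$ at $x$.

\emph{Step 1.} Let $\pi:X'\to X$ be finite and surjective, and let $\pi(x')=x\in S$. We show that $\varepsilon_{x'}=0$ if and only if $\varepsilon_x=0$.

The pair $(X',\pi^*D)$ is admissible, with non-Cartier locus $\pi^{-1}(S)$. Its small modifications are the normalizations of $X^\pm$ in $\CC(X')$. So pulling back multiplies the left hand side of (\ref{defect}) by $\deg\pi$.

We may assume that $S=\{x\}$. To arrange this, take a normalized blow-up supported at the other points of $S$ which dominates $X^+$ near them, and use the pullback of $D^+$ there. Then replace $X'$ by the normalization of the new threefold in $\CC(X')$. This does not change the germs at $x$ or over $x$. We obtain
$$\sum_{\pi(x'')=x}\varepsilon_{x''}=\deg\pi\cdot\varepsilon_x.$$
If $\pi$ is Galois, all the summands are equal and the assertion follows. The general case follows by passing to the Galois closure.

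\emph{Step 2.} Let $Q\subset\PP^4$ be the cone $z_{11}z_{22}=z_{12}z_{21}$, let $H$ be its hyperplane class, and let $D$ be the plane $z_{11}=z_{12}=0$. An automorphism of $Q$ exchanges the classes $D$ and $H-D$, so they have the same $\varepsilon$ at the vertex. By locality, $H-D$ and $-D$ also have the same $\varepsilon$. But (\ref{defect}) is odd in $D$. Hence $\varepsilon=0$ for $(Q,D)$.

\emph{Step 3.} Let $X$ be a projective cone over the toric del Pezzo surface of degree $7$, and let $x$ be its vertex. The fan of $X$ has one non-simplicial cone, which is the cone over a pentagon. Let $D$ be an invariant divisor which is not $\QQ$-Cartier. The divisors $\pm D$ define regular subdivisions of the pentagon, and hence small modifications $X^\pm$. After passing to a multiple, $D$ is admissible and $\cO(\pm D^\pm)$ is relatively generated.

The fibres of $X^\pm$ over $x$ are curves. So near $x$ there are sections $a_1,a_2$ of $\cO_X(D)$ which generate $\cO(D^+)$, and sections $b_1,b_2$ of $\cO_X(-D)$ which generate $\cO(-D^-)$. The functions $z_{ij}=a_ib_j$ map a neighbourhood of $x$ to $Q$. They vanish at $x$, because $D$ is not Cartier, and they have no other common zero near $x$. The plane $z_{11}=z_{12}=0$ pulls back to the divisor of $a_1$.

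By Zariski's main theorem, a neighbourhood of $x$ is open in the normalization of $Q$ in $\CC(X)$. So Steps 1 and 2 give $\varepsilon_x=0$, that is,
\begin{equation}\label{average}
2D^3=(D^+)^3+(D^-)^3.
\end{equation}

\emph{Step 4.} The invariant $\QQ$-divisors on $X$, modulo the $\QQ$-Cartier ones, form a plane. The modification $X^+$ depends only on the cone of the secondary fan which contains the class of $D$ (see \cite[Chapter 7]{GKZ}). This complete fan has five maximal cones, one for each triangulation of the pentagon, and hence five rays. Since five is odd, it has a ray $\ell$ such that $-\ell$ lies in the interior of a maximal cone.

For $D$ near $\ell$ the variety $X^-$ is constant, whereas $X^+$ changes as $D$ crosses $\ell$. By (\ref{average}), the cubic forms of the two varieties $X^+$ agree with one polynomial on two open sets. So they are equal. But the first triangulation contains a triangle which the second does not. The three corresponding invariant divisors have positive intersection number on the first variety, and they have no common point on the second. This is a contradiction.
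\end{proof}

\end{document}
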